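# Sharp rates in the Ruelle–Perron–Frobenius theorem for potentials with polynomial variations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For potentials with variations $O(k^{-\beta})$, $\beta>1$, Cioletti, Hataishi, Lopes and Stadlbauer proved that the transfer operator converges at rate $n^{1-\beta}$. We determine the optimal rates. For normalized potentials the rate is $n^{-\beta}$ for every $\beta>1/2$. At $\beta=1/2$, polynomial convergence holds whenever $\limsup\sqrt k\,\mathrm{var}_k a<2\sqrt2$; previously even uniqueness of the $g$-measure was known only below $2$. For non-normalized potentials the optimal $L^p$ rate is $n^{1-\beta-1/\max(p,2)}$.

## 1. Setting and results

Let $(\Omega,d)$ be a compact metric space with more than one point, and let $T:\Omega\to\Omega$ be a surjective local homeomorphism. We assume there are symmetric relations $R_1\supset R_2\supset\cdots$ on $\Omega$ with the following properties.

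* **(H1)** $R_k\supset\{d<\varepsilon_k\}$ for some $\varepsilon_k>0$, and $\sup_{R_k}d\to0$.
* **(H2)** If $(x,y)\in R_k$, there is a bijection $x'\mapsto y'$ from $T^{-1}x$ to $T^{-1}y$ with $(x',y')\in R_{k+1}$.
* **(H3)** For every $\varepsilon>0$ there is $m$ such that every set $T^{-m}y$ meets every open $\varepsilon$-ball.

For a mixing subshift of finite type, $R_k$ is agreement in the first $k$ coordinates. Section 2 shows that both classes of maps in [CHLS] are included.

Write $\mathrm{var}_0f=\mathrm{osc}\,f=\sup f-\inf f$, and
$$\mathrm{var}_kf=\sup_{(x,y)\in R_k}|f(x)-f(y)|,\qquad [f]_\theta=\sup_{k\ge0}(k+1)^\theta\,\mathrm{var}_kf .$$
For a continuous potential $a$, put $Lf(x)=\sum_{Tx'=x}e^{a(x')}f(x')$. We call $a$ *normalized* if $L1=1$. In that case a probability $\mu$ with $L^*\mu=\mu$ is called a *$g$-measure*. One always exists.

### Best previously known results

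**Arbitrary potentials with $[a]_\beta<\infty$, $\beta>1$.** The main contraction theorem of [CHLS] (Theorems 1.3 and 2.5) gives the uniform rate $n^{1-\beta}$. For $\beta>2$ it also gives, in our notation, $\mathrm{var}_kL^nf=O((n+k)^{1-\beta})$ for the normalized operator. It extends work of Pollicott [P], Fan–Jiang [FJ] and Kloeckner [K]. I know of no better general exponent for non-normalized potentials, even for correlations of locally constant functions.

**Normalized potentials on full shifts.**

* For $\beta>1$, Bressaud, Fernández and Galves [BFG] obtained the rate $n^{-\beta}$.
* For $1/2<\beta\le1$, Gallesco and Takahashi [GT, Corollary 1 and Theorem 2] obtained $n^{-(2\beta-1)+\epsilon}$ for every $\epsilon>0$. Their exponent tends to $0$ as $\beta\downarrow1/2$. They also allow countable alphabets, which we do not.
* Convergence without a rate holds for square summable variations [JÖ], and more generally when $\mathrm{var}_ka=o(k^{-1/2})$ [JÖP].
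* Put $c(a)=\limsup_k\sqrt k\,\mathrm{var}_ka$. Berger, Conache, Johansson and Öberg [BCJÖ] proved that the $g$-measure is unique if $c(a)<2$. Their theorem does not give convergence of $L^n$. They ask whether $2$ is the critical constant (Remark 1 of the arXiv version).
* For every $\beta<1/2$, uniqueness can fail [BHS].

### New results

**Theorem A.** Let $a$ be normalized, with $[a]_\beta<\infty$ for some $\beta>1/2$. The $g$-measure $\mu$ is unique. For each $0<\theta\le\beta$ there is $C$ such that, for all $f$, all $n\ge1$ and all $k\ge0$,
$$\|L^nf-\mu(f)\|_\infty\le C[f]_\theta\,n^{-\theta},\tag{1}$$
$$\mathrm{var}_kL^nf\le C[f]_\theta\,(n+k)^{-\theta}.\tag{2}$$

**Theorem B.** Let $a$ be normalized, with $c(a)<2\sqrt2$. The $g$-measure $\mu$ is unique, and $L^nf\to\mu(f)$ uniformly for every continuous $f$. Moreover, (1) holds

1. for $0<\theta\le\kappa$, where $\kappa>0$ depends only on $c(a)$;
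2. for $0<\theta<\frac12-32c(a)$.

So $2$ is not the critical constant. Also, square summable variations imply $c(a)=0$, so they always give every exponent below $1/2$.

Now suppose $[a]_\beta<\infty$ with $\beta>1$, where $a$ need not be normalized. Let $Lh=\lambda h$ with $h>0$, and put $Pf=L(hf)/(\lambda h)$. Let $\mu=P^*\mu$ be the equilibrium state.

**Theorem C.** Let $\beta>1$ and $\|a\|_\infty,[a]_\beta\le M$. Then, for $n\ge1$,
$$\sup_{x\in\Omega}\Big(\sum_{m\ge n}|P^mf(x)-\mu(f)|^2\Big)^{1/2}\le C[f]_{\beta-1/2}\,n^{1-\beta},\tag{3}$$
and, for $1\le p\le\infty$,
$$\|P^nf-\mu(f)\|_{L^p(\mu)}\le C[f]_{\beta-1/2}\,n^{1-\beta-1/\max(p,2)}.\tag{4}$$
The constant $C$ depends only on $T$, $(R_k)$, $\beta$ and $M$.

Thus the known bound for the $n$-th term holds for the $\ell^2$ norm of the whole tail. Correlations with $L^2$ functions decay like $n^{1/2-\beta}$, a gain of $n^{-1/2}$ for every $\beta>1$.

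Section 6 proves that (1) is optimal in Theorem A. It also proves that (4) is optimal for every $p$, as a bound uniform over the stated class of potentials. I do not claim that the constants $2\sqrt2$ and $32$ are optimal. Section 7 extends the Dixmier trace formula of [CHLS].

**Borrowed ideas.** Maximal couplings on geometrically growing blocks come from [JÖP], and the condition $qK>1$ below comes from [BCJÖ]. Entropy bounds for block couplings are used in [GT]. The reduction to independent bits in Lemma 1 is known in differential privacy [KOV]. Section 5 uses Gordin's martingale decomposition [G]. The main new steps are the combination of Lemmas 2 and 3, which treats the beginning and the end of the time interval on separate scales, and the duality argument for (3).

## 2. The maps of [CHLS]

In [CHLS], $T$ is a topologically mixing local homeomorphism with the following property. If $d(x,y)=t<r$ and $\tilde x\in T^{-n}x$, there is $\tilde y\in T^{-n}y$ with
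$$d(T^{n-j}\tilde x,T^{n-j}\tilde y)\le c_j(t)\le D\psi(\psi^{-1}(t)+j),\qquad 0\le j\le n.$$
Here $\psi(s)=e^{-bs}$ in their Case 1, and $\psi(s)=s^{-b}$ in their Case 2.

Put $\delta_j=D\psi(j+j_0)$. Choose $j_0$ so large that $\psi(j_0)<r$ and $T$ is injective on closed $\delta_1$-balls. Declare $(x,y)\in R_k$ if, for every $n\ge0$ and $\tilde x\in T^{-n}x$, some $\tilde y\in T^{-n}y$ satisfies
$$d(T^{n-j}\tilde x,T^{n-j}\tilde y)\le\delta_{k+j}\qquad(0\le j\le n),$$
and the same holds with $x,y$ exchanged. Then
$$\{d\le\psi(k+j_0)\}\subset R_k\subset\{d\le D\psi(k+j_0)\},\tag{5}$$
which gives (H1).

For (H2), pair $x'$ with the unique preimage $y'$ of $y$ within distance $\delta_{k+1}$. By this uniqueness, a backward orbit of $y$ that shadows one through $x'$ must pass through $y'$, and conversely. Hence $(x',y')\in R_{k+1}$.

For (H3), cover $\Omega$ by finitely many nonempty open sets of diameter less than $\min(\varepsilon/2,r)$. For large $m$ we have $c_m(r)<\varepsilon/2$, and $T^mU\cap U'\ne\emptyset$ for all $U,U'$ in the cover. Every $y\in U'$ then has a $T^m$-preimage within $\varepsilon/2$ of $U$.

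By (5), $[f]_\theta<\infty$ means that $f$ has modulus of continuity $O(|\log t|^{-\theta})$ in Case 1, and that $f$ is $(\theta/b)$-Hölder in Case 2. The parameter $\gamma$ of [CHLS] is our $\beta-1$. Their Theorem 1.3 is therefore contained in the case $\beta>1$, $\theta=\beta-1$ of Theorem A, and its restriction $\gamma>1$ in part (2) is unnecessary.

## 3. Three lemmas for normalized potentials

In Sections 3 and 4, $a$ is normalized and $(v_k)_{k\ge1}$ is a positive nonincreasing sequence with $\mathrm{var}_ka\le v_k$. For continuous $f$ put
$$u(n)=\mathrm{osc}\,L^nf,\qquad V(n,k)=\mathrm{var}_kL^nf.$$
The sequence $u$ is nonincreasing, and $\|L^nf-\mu(f)\|_\infty\le u(n)$ for every $g$-measure $\mu$.

Let $m_0\ge1$ be given by (H3) for $\varepsilon_1$. Any two points have $T^{m_0}$-preimages that are $R_1$-related. Each of these preimages has weight at least $\eta_0=e^{m_0\min a}$. Hence, for continuous $F$,
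$$\mathrm{osc}\,L^{m_0}F\le(1-\eta_0)\,\mathrm{osc}\,F+\eta_0\,\mathrm{var}_1F.\tag{6}$$

Put $\pi_j=e^{v_j}/(1+e^{v_j})$. Let $\tau(k,m)\in[0,1]$ be the total variation distance between
$$\bigotimes_{j=k+1}^{k+m}\mathrm{Bernoulli}(\pi_j)\quad\text{and}\quad\bigotimes_{j=k+1}^{k+m}\mathrm{Bernoulli}(1-\pi_j).$$
It is nondecreasing in $m$. The relative entropy of the two measures is $\sum_jv_j\tanh(v_j/2)\le mv_k^2/2$. The Pinsker and Bretagnolle–Huber inequalities therefore give
$$\tau(k,m)\le\tfrac12\sqrt m\,v_k,\qquad 1-\tau(k,m)\ge\tfrac12e^{-mv_k^2/2}.\tag{7}$$

**Lemma 1.** For $k,m\ge1$ and $\tau(k,m)\le\tau\le1$,
$$\mathrm{var}_kL^mF\le(1-\tau)\,\mathrm{var}_{k+m}F+\tau\,\mathrm{osc}\,F.$$

*Proof.* Let $(x,y)\in R_k$. Iterating (H2) identifies the preimage trees of $x$ and $y$, and vertices at depth $i$ are pairs in $R_{k+i}$. The weights $e^a$ define two laws $\Pi_x,\Pi_y$ on paths of length $m$ in this tree.

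At step $i$, the two transition vectors $\alpha,\alpha'$ from a given vertex satisfy $e^{-v}\le\alpha/\alpha'\le e^v$, where $v=v_{k+i}$. Therefore
$$\xi_1=\frac{e^v\alpha-\alpha'}{e^v-1},\qquad \xi_0=\frac{e^v\alpha'-\alpha}{e^v-1}$$
are probability vectors. With $\pi=\pi_{k+i}$, they satisfy
$$\alpha=\pi\xi_1+(1-\pi)\xi_0,\qquad\alpha'=(1-\pi)\xi_1+\pi\xi_0.$$
Given bits $B_1,\dots,B_m$, generate a path by using $\xi_{B_i}$ at step $i$. This single Markov kernel sends the two Bernoulli products to $\Pi_x$ and $\Pi_y$. So the total variation distance of $\Pi_x$ and $\Pi_y$ is at most $\tau$.

Under a maximal coupling, the endpoints are thus $R_{k+m}$-related with probability at least $1-\tau$. Since $\mathrm{var}_{k+m}F\le\mathrm{osc}\,F$, the lemma follows. ∎

**Lemma 2.** Suppose that integers $K\ge2$, $k_0\ge m_0$ and a number $q\in(1/K,1)$ satisfy
$$\tau(k,(K-1)k)\le1-q\qquad(k\ge k_0).\tag{8}$$
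Put $A=4(K-1)/(qK-1)$. If $N=k_0K^I$ with $I$ large enough (independently of $f$), and $n\ge4N$, then
$$u(2n)\le\max_{n\le m\le2n}V(m,N)+\frac{AN}{n}\big(u(n)-u(2n)\big).$$

*Proof.* Put $k_i=k_0K^i$ and $\eta=\eta_0(1-\tau(1,k_0))>0$. For $t\ge N$, (6) and Lemma 1 give
$$u(t+m_0)\le(1-\eta)u(t-k_0)+\eta V(t-k_0,k_0),$$
$$V(t-k_i,k_i)\le qV(t-k_{i+1},k_{i+1})+(1-q)u(t-k_{i+1})\qquad(i<I).$$
Put $\omega_0=1-\eta$ and $\omega_i=\eta(1-q)q^{i-1}$ for $i\ge1$. Then $\sum_{i\le I}\omega_i=1-\eta q^I$. Substituting the inequalities into each other and rearranging gives
$$\eta q^I\big(u(t+m_0)-V(t-N,N)\big)\le\sum_{i=0}^I\omega_i\big(u(t-k_i)-u(t+m_0)\big).$$

Average this over $n+N\le t\le2n-m_0$, a range of at least $n/2$ integers. On the left, $u(t+m_0)\ge u(2n)$. On the right, each decrement $u(s)-u(s+1)$ with $n\le s<2n$ occurs at most $k_i+m_0\le2k_i$ times in the $i$-th term, and no other decrements occur. Thus
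$$u(2n)-\max_{n\le m\le2n}V(m,N)\le\frac4n\big(u(n)-u(2n)\big)\sum_{i=0}^I\frac{\omega_ik_i}{\eta q^I}.$$
Once $\eta(qK)^I\ge1$, the last sum is at most
$$N+N\frac{1-q}{q}\sum_{l\ge0}(qK)^{-l}=N\frac{K-1}{qK-1}.\qquad∎$$

From now on write $u_i=u(2^i)$.

**Lemma 3.** Let $N\ge1$ and $j\ge0$. Put $\tau_i=\tau(N,2^i)$ and $w_i=\tau_i\prod_{i<l\le j}(1-\tau_l)$. Then
$$\max_{2^j\le m\le2^{j+1}}V(m,N)\le\mathrm{var}_Nf+v_N\,\mathrm{osc}\,f+\sum_{i=0}^jw_iu_i .$$

*Proof.* Let $G_i=\max_{2^i\le m\le2^{i+1}}V(m,N)$ and $G_{-1}=V(1,N)$. By Lemma 1 and (7), $G_{-1}\le\mathrm{var}_Nf+v_N\,\mathrm{osc}\,f$.

For $2^i<m\le2^{i+1}$, apply Lemma 1 to $F=L^{2^i}f$ with block length $m-2^i$. This gives
$$V(m,N)\le(1-\tau_i)V(2^i,N)+\tau_iu_i.$$
The same inequality is trivial for $m=2^i$. Hence $G_i\le(1-\tau_i)G_{i-1}+\tau_iu_i$, and we iterate. ∎

## 4. Proofs of Theorems A and B

Assume (8) and fix $0<\varepsilon\le1/4$. For large $j$, let $N=N_j$ be the largest $k_0K^I$ not exceeding $\varepsilon2^j$. Then $N>\varepsilon2^j/K$. Lemmas 2 and 3 give
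$$(1+A\varepsilon)u_{j+1}\le A\varepsilon u_j+\sum_{i\le j}w_iu_i+\mathrm{var}_Nf+v_N\,\mathrm{osc}\,f,\tag{9}$$
where
$$w_i\le\tau_i\le\tfrac12\,2^{i/2}v_N,\qquad\sum_{i\le j}w_i=1-\prod_{i\le j}(1-\tau_i).\tag{10}$$

If $[f]_\theta\le1$ and $v_k=O(k^{-\theta})$, put $y_j=2^{j\theta}u_j$. Then (9) and (10) imply, for large $j$,
$$y_{j+1}\le2^\theta A\varepsilon\,y_j+C+2^{(j+1)\theta-1}v_N\sum_{i\le j}2^{i(1/2-\theta)}y_i.\tag{11}$$
Since $u$ is nonincreasing, (1) follows once $(y_j)$ is bounded uniformly in $f$. The finitely many initial terms are controlled by $u_j\le1$.

### Proof of Theorem B

Choose $c$ with $c(a)<c<2\sqrt2$, and take $v_k=c/\sqrt k$ for large $k$.

*Verification of (8).* Fix $K$. The log-likelihood ratio of the two measures defining $\tau(k,(K-1)k)$ is $S=\sum_{j=k+1}^{Kk}\pm v_j$. Under the first measure the signs are independent. As $k\to\infty$, the mean of $S$ tends to $s^2/2$ and its variance tends to $s^2$, where $s^2=c^2\log K$. The summands tend to zero uniformly. By Lindeberg's theorem,
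$$1-\tau(k,(K-1)k)\ge\mathbb P(S<0)\longrightarrow\Phi(-s/2),$$
where $\Phi$ is the standard normal distribution function. As $K\to\infty$, we have $\Phi(-s/2)=K^{-c^2/8+o(1)}$. Since $c^2<8$, we can choose $K$ and $q$, depending only on $c$, with $1/K<q<\Phi(-s/2)$. Then (8) holds for large $k_0$.

*Convergence.* Take $\varepsilon=1/4$. By (7), for large $j$ and $i\le j$,
$$\tau_i\le\min\Big(c\sqrt K\,2^{(i-j)/2},\ 1-\tfrac12e^{-2c^2K}\Big).$$
So $\prod_{i\le j}(1-\tau_i)$ is bounded below by a positive constant depending only on $c$. Dividing (9) by $1+A/4$ gives
$$u_{j+1}\le\sum_{i\le j}w'_{ji}u_i+\mathrm{var}_Nf+v_N\,\mathrm{osc}\,f,\tag{12}$$
where
$$0\le w'_{ji}\le C_02^{(i-j)/2},\qquad\sum_iw'_{ji}\le1-\zeta,$$
and $C_0,\zeta>0$ depend only on $c$.

For continuous $f$, the last two terms of (12) tend to zero by (H1). The limit $u_\infty$ of $u_j$ therefore satisfies $u_\infty\le(1-\zeta)u_\infty$, so it is zero. This proves uniform convergence, and hence uniqueness.

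*Part 1.* By dominated convergence, there is $\kappa\in(0,1/2)$ with
$$C_0\sum_{l\ge0}2^{-l/2}\big(2^{\kappa(l+1)}-1\big)\le\zeta/2.$$
For $\theta\le\kappa$ and $[f]_\theta\le1$, (12) gives $y_{j+1}\le(1-\zeta/2)\max_{i\le j}y_i+C$. So $(y_j)$ is bounded.

*Part 2.* Put $\delta=1/2-\theta$ and now choose $c=\delta/32>c(a)$. By (7), condition (8) holds with $K=2$ and $q=3/4$, so $A=8$. Take $\varepsilon=1/64$.

In (11), $2^\theta A\varepsilon\le1/4$ and $v_N\le c\sqrt{128}\,2^{-j/2}$. The coefficients of the $y_i$ in the last term therefore sum to at most
$$\frac{8c}{1-2^{-\delta}}\le\frac{16c}{\delta}=\frac12.$$
Thus $y_{j+1}\le\frac34\max_{i\le j}y_i+C$, and $(y_j)$ is bounded. ∎

### Proof of Theorem A

Uniqueness follows from Theorem B. Take $v_k=([a]_\beta+1)k^{-\beta}$. By (7), condition (8) holds with $K=2$ and $q=3/4$. Choose $\varepsilon$ with $2^\theta A\varepsilon\le1/4$, and let $[f]_\theta\le1$.

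If $\theta<\beta$, the coefficients in the last term of (11) sum to at most
$$C(j+1)2^{j(\max(\theta,1/2)-\beta)}\longrightarrow0.$$
So $(y_j)$ is bounded.

If $\theta=\beta$, first apply the case just proved with an exponent in $(1/2,\beta)$. It gives $\sum_i2^{i/2}u_i\le C$. The whole last term of (11) is therefore bounded, and $y_{j+1}\le y_j/4+C$. This proves (1).

For $k\le n$, (2) follows from (1). For $k>n$, Lemma 3 with $N=k$ gives
$$V(n,k)\le k^{-\theta}+Ck^{-\beta}\sum_{2^i\le k}2^{i(1/2-\theta)}.$$
The sum is bounded if $\theta>1/2$, and is $O(k^{1/2-\theta}\log k)$ otherwise. Since $\beta>1/2$ and $\theta\le\beta$, both cases give $V(n,k)\le Ck^{-\theta}$. ∎

## 5. Proof of Theorem C

Put $\gamma=\beta-1$. Constants depend only on the data listed in the theorem, and $\|\cdot\|_p$ is the $L^p(\mu)$ norm.

### Step 0. Distortion

We recall the classical construction of $h$, to track the constants. Let $s_k=\sum_{j>k}\mathrm{var}_ja$. Take a probability $\nu$ with $L^*\nu=\lambda\nu$. Then $\lambda\le\|L1\|_\infty\le C$. By (H3), every $\varepsilon_1$-ball has $\nu$-measure at least $\lambda^{-m_0}e^{-m_0M}$.

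Consider the continuous $h\ge0$ with $\nu(h)=1$ and $h(x)\le e^{s_k}h(y)$ on each $R_k$. They form a nonempty compact convex set, which $L/\lambda$ preserves by (H2). Schauder's theorem gives a fixed point $h$. By (H3), $\min h\ge\lambda^{-m_0}e^{-m_0M-s_1}\max h$.

Consequently the weights of $P$ are bounded below, and so is the measure of every $\varepsilon_1$-ball under $\mu=h\nu$. In particular (6) holds for $P$, with a uniform $\eta_0$.

For $(x,y)\in R_k$, the $P^m$-weights of paired preimages have ratio in $[e^{-r_k},e^{r_k}]$ for every $m$, where $r_k=3Mk^{-\gamma}/\gamma\ge3s_k$. Hence
$$\mathrm{var}_kP^mF\le e^{-r_k}\,\mathrm{var}_{k+m}F+(1-e^{-r_k})\,\mathrm{osc}\,F.\tag{13}$$

### Step 1. The known uniform bound

We reprove, with uniform constants, that
$$\|P^nF-\mu(F)\|_\infty\le C[F]_\gamma\,n^{-\gamma}.\tag{14}$$
Let $[F]_\gamma\le1$ and $U(n)=\mathrm{osc}\,P^nF$. By (13), $\mathrm{var}_kP^mF\le Ck^{-\gamma}$ for all $m$. Put $\eta=\eta_0e^{-r_1}$. Combining (6) with (13) at level $1$ gives
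$$U(m+k+m_0)\le(1-\eta)U(m)+Ck^{-\gamma}.$$
Fix $\ell$ with $2^\gamma(1-\eta)^\ell\le1/2$. For large $n$, iterate $\ell$ times from $m=n$, with $k=\lfloor n/\ell\rfloor-m_0$. This yields
$$(2n)^\gamma U(2n)\le\tfrac12n^\gamma U(n)+C,$$
which proves (14).

### Step 2. Duality

Assume $\mu(f)=0$ and $[f]_{\gamma+1/2}\le1$. For $N\ge1$, consider the sums
$$\Psi=\sum_{j=0}^{2N-1}t_j\,f\circ T^j,\qquad t_j\in\mathbb R,\quad\sum_jt_j^2=1.$$
Let $b_N$ be the supremum of $\|\Psi\|_2$ over all such sums. We claim that, for every $x$,
$$Q_N(x):=\Big(\sum_{2N<m\le4N}|P^mf(x)|^2\Big)^{1/2}\le CN^{-\gamma}(1+b_N).\tag{15}$$

Let $(x,y)\in R_k$, and let $x',y'$ be paired preimages of order $3N$. For $j<2N$ we have $(T^jx',T^jy')\in R_{k+N}$. Therefore
$$|\Psi(x')-\Psi(y')|\le\sqrt{2N}\,(k+N)^{-\gamma-1/2}\le\sqrt2\,k^{-\gamma}.$$
For $k=1$ this gives $P^{3N}|\Psi|(x)\le e^{r_1}P^{3N}|\Psi|(y)+\sqrt2$. Integrating over $y$ in the $\varepsilon_1$-ball about $x$, we get
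$$\sup P^{3N}|\Psi|\le C(1+\|\Psi\|_1)\le C(1+b_N).$$
For general $k\ge1$ it gives
$$\mathrm{var}_kP^{3N}\Psi\le\sqrt2\,k^{-\gamma}+(e^{r_k}-1)\sup P^{3N}|\Psi|.$$
Thus $[P^{3N}\Psi]_\gamma\le C(1+b_N)$. Since $\mu(\Psi)=0$, (14) implies
$$\Big|\sum_{j<2N}t_jP^{4N-j}f(x)\Big|=|P^{4N}\Psi(x)|\le CN^{-\gamma}(1+b_N).$$
For each fixed $x$, take the supremum over $(t_j)$. This proves (15).

### Step 3. Bounding $b_N$

Put $d_m=P^mf-(P^{m+1}f)\circ T$. Then $Pd_m=0$. So, for fixed $m$, the functions $d_m\circ T^j$, $j\ge0$, are orthogonal. Also
$$\|d_m\|_2^2=\|P^mf\|_2^2-\|P^{m+1}f\|_2^2.$$
The identity $f=\sum_{m<N}d_m\circ T^m+(P^Nf)\circ T^N$ now gives
$$b_N\le\sum_{m<N}\|d_m\|_2+\sqrt{2N}\,\|P^Nf\|_2.$$

Put $z_i=2^{i/2}\|P^{2^i}f\|_2$ and $Z_j=1+\sum_{i\le j}z_i$. We have $\|d_0\|_2\le1$. By Cauchy–Schwarz, $\sum_{2^i\le m<2^{i+1}}\|d_m\|_2\le z_i$. Hence $b_{2^j}\le2Z_j$.

Since $\|P^mf\|_2$ is nonincreasing, $\sqrt{2N}\,\|P^{4N}f\|_2\le\|Q_N\|_2$. Taking $N=2^j$ in (15) gives $z_{j+2}\le C2^{-j\gamma}Z_j$. Therefore
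$$Z_{j+2}\le(1+C2^{-j\gamma})Z_{j+1}.$$
As $\gamma>0$ and $Z_1\le4$, the sequence $(Z_j)$ is bounded. Thus $\sup_xQ_{2^j}(x)\le C2^{-j\gamma}$. Summing squares over dyadic blocks proves (3).

Integrating the square of (3) gives $n\|P^{2n}f\|_2^2\le Cn^{-2\gamma}$. This proves (4) for $p\le2$. The case $p=\infty$ follows directly from (3). The remaining cases follow from $\|F\|_p\le\|F\|_2^{2/p}\|F\|_\infty^{1-2/p}$. ∎

## 6. Optimality

### Normalized potentials

On $\{\pm1\}^{\mathbb N_0}$, define
$$e^{a(x)}=\tfrac12\Big(1+x_0\sum_{j\ge1}t_jx_j\Big),\qquad t_j=\tfrac12\big(j^{-\beta}-(j+1)^{-\beta}\big).$$
This potential is normalized and $[a]_\beta<\infty$. Let $f(x)=x_0$. By symmetry and uniqueness, $\mu(f)=0$.

Put $e_n=L^nf(1,1,\dots)$ for $n\ge1$, and $e_n=1$ for $n\le0$. Then $e_n=\sum_jt_je_{n-j}$ for $n\ge1$. By induction all terms are nonnegative, so
$$e_n\ge\sum_{j\ge n}t_j=\tfrac12n^{-\beta}.$$
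Hence $n^{-\beta}$ cannot be improved, even for a function of one coordinate.

For $a=-\log2$ and $f=\sum_i2^{-i\theta}x_{2^i}$, we have $[f]_\theta<\infty$ and $\|L^nf\|_2\asymp n^{-\theta}$. So the dependence on $\theta$ in (1) is optimal. This example also shows that the regularity exponent $\beta-1/2$ required of $f$ in (4) cannot be lowered when $p=2$.

### Non-normalized potentials

Consider the full shift $\sigma$ on the four symbols $(s,z)\in\{\pm1\}\times\{0,1\}$, and let $f=s_0$.

**Proposition 4.** Let $\beta>1$, $M=2\cdot3^\beta$ and $1\le p\le\infty$. There is $c>0$ such that, for every large $n$, some locally constant $a$ with $\|a\|_\infty,[a]_\beta\le M$ satisfies
$$\|P^nf-\mu(f)\|_{L^p(\mu)}\ge c\,n^{1-\beta-1/\max(p,2)}.$$

*Proof.* Work on the two-sided shift, and let $\mathbb E$ denote expectation under the uniform Bernoulli measure. Let $B$ be an event depending only on $z_0,\dots,z_{n-1}$. Put
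$$G=s_0\mathbf 1_B,\qquad Y_j=s_j\cdot G\circ\sigma^{j+n},\qquad Z=\sum_{j=0}^{n-1}Y_j,\qquad a=n^{-\beta}\,\mathrm{sign}\,Z.$$
Both $Z$ and $a$ depend only on coordinates in $\Lambda=[0,3n)$, so $\|a\|_\infty,[a]_\beta\le M$. Flipping all the $s_i$ preserves $a$, so $\mu(f)=0$.

We first compute $\mu(Z)$. Put $\delta=n^{1-\beta}$ and $H=\sum_{|j|<3n}a\circ\sigma^j=O(\delta)$. Let $\mathbb E_\Lambda$ average uniformly over the coordinates in $\Lambda$. The measure $\mu$ is the Gibbs measure of a finite-range interaction. Its conditional law on $\Lambda$, given the other coordinates, has density
$$e^H/\mathbb E_\Lambda e^H=1+H-\mathbb E_\Lambda H+O(\delta^2).$$
Since $\mathbb E_\Lambda Z=0$,
$$\mu(Z)=\mu\big(\mathbb E_\Lambda(ZH)\big)+O(\delta^2\,\mathbb E|Z|).$$
The function $\mathbb E_\Lambda(ZH)$ is $O(\delta\,\mathbb E|Z|)$ and depends only on coordinates in $(-3n,6n)$. By the Gibbs formula for this larger window, the marginal of $\mu$ there has density $1+O(\delta)$. Therefore
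$$\mu(Z)=\mathbb E(ZH)+O(\delta^2\,\mathbb E|Z|).$$

Under $\mathbb E$, the products $s_is_{i+n}$, $i\in\mathbb Z$, are independent fair signs, independent of $z$. Hence $\mathbb E(Y_ia)=0$ for $i\notin[0,n)$. By stationarity,
$$\mathbb E(ZH)=n\,\mathbb E(Za)=\delta\,\mathbb E|Z|.$$
As $\mu(Z)=n\mu(Y_0)$, we obtain
$$\int G\,P^nf\,d\mu=\mu(Y_0)=(1+O(\delta))\,n^{-\beta}\,\mathbb E|Z|.\tag{16}$$

For $p\le2$, let $B$ be the whole space. Then $|G|=1$ and $\mathbb E|Z|\asymp\sqrt n$. So (16) gives $\|P^nf\|_p\ge cn^{1/2-\beta}$.

For $p>2$, let $B=\{z_0=1,\ z_1=\dots=z_{\ell-1}=0\}$, with $\ell=\lceil\log_2n\rceil+1$. Then $t=n2^{-\ell}\in(1/4,1/2]$. Distinct translates of $B$ are either disjoint or independent. So exactly one of $n$ given translates occurs with probability at least $t-t^2\ge3/16$. Thus $\mathbb E|Z|\ge3/16$.

For the conjugate exponent $p'$, we have $\|G\|_{L^{p'}(\mu)}\le Cn^{-1+1/p}$. Hölder's inequality and (16) give $\|P^nf\|_p\ge cn^{1-\beta-1/p}$. ∎

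In the first case the correlation in (16) is just $\mu(s_0s_n)$. So the worst-case rate $n^{1/2-\beta}$ is already attained by two functions of one coordinate.

## 7. The Dixmier trace formula

Let $a$ be normalized and fix $(x,y)\in R_1$. Let $(x_w,y_w)$ run over the paired preimages of all orders $|w|\ge1$. Put $J_w=\exp\sum_{j<|w|}a(T^jx_w)$.

In Sharp's construction, as used in [CHLS, §§3–4], the representation of $f$ times the inverse modulus of the Dirac operator is the diagonal operator $B_f$ with entries $f(x_w)J_w$ and $f(y_w)J_w$. Corollary 4.3 of [CHLS] computes its Dixmier trace when $\beta>1$ and $[f]_{\beta-1}<\infty$.

**Corollary D.** Suppose that the $g$-measure $\mu$ is unique; by Theorem B this holds if $c(a)<2\sqrt2$. Let $\mathfrak h=-\mu(a)$ be its entropy. For every continuous $f\ge0$, the operator $B_f$ is measurable and
$$\mathrm{Tr}_\omega(B_f)=\frac2{\mathfrak h}\int f\,d\mu .$$

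*Proof.* Let $(X_n)$ be the Markov chain with transition operator $L$, started at $x$. Put $\Lambda_n=-\sum_{j=1}^na(X_j)$. By (H3), there is $m$ such that every point has at least two $T^m$-preimages. Each $m$-step path then has probability at most $1-e^{m\min a}$. Hence $\Lambda_n\ge cn-C$ for some $c>0$.

Breiman's strong law [B] applies to any Feller chain on a compact space with a unique stationary law. It gives $n^{-1}\sum_{j\le n}\varphi(X_j)\to\mu(\varphi)$ almost surely, for every continuous $\varphi$ and every starting point. Apply it to $f$ and $a$. Abel summation and dominated convergence give
$$\epsilon\sum_wf(x_w)J_w^{1+\epsilon}=\mathbb E\Big[\epsilon\sum_{n\ge1}f(X_n)e^{-\epsilon\Lambda_n}\Big]\longrightarrow\frac{\mu(f)}{\mathfrak h}\qquad(\epsilon\downarrow0).$$

Now $f^{1+\epsilon}\to f$ uniformly, and $f(y_w)-f(x_w)\to0$ uniformly as $|w|\to\infty$. Hence $\epsilon\,\mathrm{Tr}(B_f^{1+\epsilon})\to2\mu(f)/\mathfrak h$. By the Hardy–Littlewood Tauberian theorem [C, IV.2, Proposition 4], the sum of the $n$ largest eigenvalues of $B_f$, divided by $\log n$, has the same limit. ∎
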